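\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=2pt,itemsep=0pt,parsep=0pt}
\setlist[enumerate,1]{label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\dtws}{\operatorname{dtw}_{\mathrm{s}}}
\newcommand{\dtwc}{\operatorname{dtw}_{\mathrm{c}}}
\newcommand{\dtwe}{\operatorname{dtw}_{\emptyset}}
\newcommand{\hw}{\operatorname{hw}^{*}}
\newcommand{\ghw}{\operatorname{ghw}^{*}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}
\newcommand{\slot}[4]{%
\begin{tikzpicture}[>=latex,every node/.style={inner sep=1.5pt}]
\node (u) at (-1.2,2) {$u$}; \node (v) at (1.2,2) {$v$};
\node (a) at (-1.2,1) {$p_1$}; \node (b) at (0,1) {$p_2$}; \node (c) at (1.2,1) {$p_3$};
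\node (x) at (#1,0) {$x$}; \node (y) at (#2,0) {$y$};
\draw[<->] (a)--(b); \draw[<->] (b)--(c); \draw[<->] (x)--(y);
\draw[->] (a)--(u); \draw[->] (c)--(v);
#3
\node at (0,-0.6) {#4};
\end{tikzpicture}}

\title{Directed Treewidth Beyond Width One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiederrecht characterised directed treewidth one by forbidden butterfly minors and by the hypertree-width of the dual cycle hypergraph.
We determine what remains of this theorem at every larger width.
If the dual cycle hypergraph has hypertree-width $h$, then the directed treewidth is at most $2h-1$, and this is best possible for every $h$.
On the other hand, for every fixed $k\geq2$, the class of digraphs of directed treewidth at most $k$ is NP-complete to recognise and is not closed under butterfly minors.
For the minor-closed variant of directed treewidth, which permits empty bags, we recognise width at most two in polynomial time.

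\noindent\textbf{Keywords:} directed treewidth, butterfly minor, hypertree-width, NP-completeness
\end{abstract}

\section{Introduction}

For every fixed $k$, the undirected graphs of treewidth at most $k$ are described by forbidden minors, they are the graphs without a haven of order $k+2$ \cite{ST93}, and they can be recognised in polynomial time \cite{ACP87}.
For the \emph{directed treewidth} of Johnson, Robertson, Seymour and Thomas \cite{JRST01}, the known analogues are approximate.
For fixed $k$ one can find, in polynomial time, either a haven of order $k$ or a decomposition of width at most $3k-2$.
Campos, Lopes, Maia and Sau \cite{CLMS22} made this algorithm fixed-parameter tractable.
Computing the width exactly is NP-hard when $k$ is part of the input, because treewidth is a special case.
We know of no earlier result that settles the complexity for a fixed $k\geq2$.

Width one has an exact theory.
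Wiederrecht \cite{Wie19} proved that a strongly connected digraph with at least two vertices has directed treewidth one if and only if the dual of its cycle hypergraph has hypertree-width one, and that this happens if and only if it excludes an explicit family of butterfly minors.
For larger widths he bounded directed treewidth linearly in that hypertree-width, with factor $9$ by means of branch decompositions and factor $3$ by means of linked sets.

Adler \cite{Adl07} had shown that directed treewidth can increase under butterfly minors.
As noted in \cite{Wie19}, the examples known then needed width three, which left room for a forbidden minor theorem at width two.
More recently, Kim, Hatzel and Kreutzer \cite{KHK25} compared five definitions of directed treewidth and showed that exactly one of them is closed under butterfly minors.
This variant, which allows empty bags, is used in much of the recent literature.

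\paragraph{Contribution}
We first extend the hypergraph characterisation to all widths.
Writing $\hw(D)$ and $\ghw(D)$ for the hypertree-width and the generalised hypertree-width of the dual cycle hypergraph of $D$, we have
\[
\ghw(D)-1\leq\dtw(D)\leq2\hw(D)-1 .
\]
The lower bound is from \cite{Wie19}, and we show that it is attained at every directed treewidth $d\geq2$.
The upper bound is new, and it is attained for every value of $\hw(D)$.
For the minor-closed variant, $\hw$ can be replaced by $\ghw$ (Theorem~\ref{thm:sharp}).

We then show that the exact characterisations stop at width one.
For every $k\geq2$, deciding $\dtw(D)\leq k$ is NP-complete, and this property is described neither by forbidden butterfly minors, nor by havens of order $k+2$, nor by a bound on $\hw$ or $\ghw$ (Theorem~\ref{thm:hard}).
This holds for the definition in \cite{Wie19} and for the original one in \cite{JRST01}.

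The reduction uses the requirement, common to these definitions, that bags are non-empty.
Unless $\mathrm P=\mathrm{NP}$, this cannot be avoided at width two: for the minor-closed variant we recognise width at most two in polynomial time.
The same algorithm decides width at most $k$ on strongly $k$-connected digraphs, for every fixed $k$ (Theorem~\ref{thm:poly}).
The complexity of this variant for $k\geq3$ on arbitrary digraphs remains open.

\section{Preliminaries}

Digraphs are finite and have no loops or parallel edges.
Paths, walks and cycles are directed, and a \emph{digon} is a cycle of length two.
We identify a cycle or a strong component with its vertex set where convenient.
For a graph $G$, the digraph $\bi{G}$ arises by replacing each edge with a digon.
A digraph is \emph{strongly $k$-connected} if it stays strongly connected after deleting any set of fewer than $k$ vertices.
A \emph{butterfly minor} is obtained from a subgraph by repeatedly contracting an edge that is the only edge leaving its tail or the only edge entering its head.

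\subsection{Digraphs and Directed Treewidth}

Let $X,Z\subseteq V(D)$.
A cycle \emph{crosses} $X$ if it has a vertex in $X$ and a vertex outside $X$.
We say that $Z$ \emph{separates} $X$ if it meets every cycle crossing $X$.
Equivalently, each strong component of $D-Z$ is contained in $X$ or disjoint from $X$.
We say that $Z$ \emph{guards} $X$ if it meets every walk that has both ends in $X$ and visits a vertex outside $X$.
A set that guards $X$ also separates $X$.

\begin{definition}
Consider a triple $(T,\beta,\gamma)$, where $T$ is an arborescence, the \emph{bags} $\beta(t)$, $t\in V(T)$, are pairwise disjoint sets with union $V(D)$, and each edge $(s,t)$ of $T$ has a \emph{guard} $\gamma(s,t)\subseteq V(D)$.
Let $T_t$ be the subtree rooted at $t$ and let $X_t$ be the union of its bags.
Let $\Gamma(t)$ be the union of $\beta(t)$ and the guards of all edges incident with $t$.
The \emph{width} of the triple is $\max_t|\Gamma(t)|-1$.
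The triple is
\begin{enumerate}
\item a \emph{relaxed} decomposition if every $\gamma(s,t)$ separates $X_t$,
\item a \emph{closed} decomposition if it is relaxed and all bags are non-empty,
\item a \emph{directed tree decomposition} if it is closed and every $\gamma(s,t)$ guards $X_t$, and
\item a \emph{strict} decomposition if, in addition to iii), every $\gamma(s,t)$ is disjoint from $X_t$.
\end{enumerate}
The respective minimum widths are $\dtwe(D)\leq\dtwc(D)\leq\dtw(D)\leq\dtws(D)$.
\end{definition}

Here $\dtw$ is the directed treewidth of \cite{Wie19} and $\dtws$ is that of \cite{JRST01}.
In \cite{KHK25}, the parameters $\dtwe$, $\dtwc$ and $\dtws$ are called $\mathsf{NCW}_\emptyset$, $\mathsf{NCW}$ and $\mathsf{NW}$.

A relaxed or closed decomposition may be rooted at any node, since $Z$ separates $X$ exactly when it separates $V(D)\setminus X$.
If its width is at most $k$, we may also assume that all guards have size at most $k$.
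Indeed, a guard of size $k+1$ equals $\Gamma(t)$ at both ends $t$ of its edge, so this edge can be contracted.

A \emph{haven of order $k$} assigns to each set $S$ of fewer than $k$ vertices a strong component $h(S)$ of $D-S$, such that $h(S)\subseteq h(S')$ whenever $S'\subseteq S$.

\begin{lemma}[\cite{JRST01}, see \cite{KHK25} for this variant]\label{lem:haven}
If $D$ has a haven of order $k+1$, then $\dtwe(D)\geq k$.
\end{lemma}

\begin{theorem}[\cite{KHK25}]\label{thm:closed}
If $D'$ is a butterfly minor of $D$, then $\dtwe(D')\leq\dtwe(D)$.
\end{theorem}

\subsection{Hypergraphs and Hypertree-Width}

Let $D$ be strongly connected and \emph{non-trivial}, that is, $|V(D)|\geq2$.
The hyperedges of the \emph{cycle hypergraph} $\mathcal C(D)$ are the vertex sets of the cycles of $D$.
Its dual $\mathcal C(D)^*$ has the cycles as vertices and has one hyperedge for each $v\in V(D)$, consisting of the cycles through $v$.
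We need the decompositions of \cite{GLS02,AGG07} only for this dual, so we state them in terms of $D$.

\begin{definition}
A \emph{generalised hypertree decomposition} of $\mathcal C(D)^*$ consists of an arborescence $T$ and, for each node $t$, a set $\chi(t)$ of cycles and a set $\lambda(t)\subseteq V(D)$, such that
\begin{enumerate}[label=(H\arabic*),leftmargin=3.5em]
\item for each vertex $v$, some $\chi(t)$ contains all cycles through $v$,
\item for each cycle $C$, the nodes $t$ with $C\in\chi(t)$ form a subtree, and
\item $\lambda(t)$ meets every cycle in $\chi(t)$.
\end{enumerate}
It is a \emph{hypertree decomposition} if moreover
\begin{enumerate}[label=(H\arabic*),leftmargin=3.5em,start=4]
\item every cycle that meets $\lambda(t)$ and lies in $\chi(t')$ for some $t'\in V(T_t)$ lies in $\chi(t)$.
\end{enumerate}
The width is $\max_t|\lambda(t)|$, and the respective minimum widths are $\ghw(D)\leq\hw(D)$.
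\end{definition}

\begin{theorem}[\cite{Wie19}]\label{thm:one}
For a non-trivial strongly connected digraph $D$, the following are equivalent: $\dtw(D)=1$; $\hw(D)=1$; $\mathcal C(D)$ is a hypertree; no butterfly minor of $D$ is a bidirected cycle $\bi{C_\ell}$, $\ell\geq3$, or the digraph $A_4$, which is a directed $4$-cycle with both diagonals added as digons.
\end{theorem}

\section{Sharp Bounds in Terms of Hypertree-Width}

The implication from $\hw(D)=1$ to $\dtw(D)=1$ is the first case of a bound that is optimal at every width.

\begin{theorem}\label{thm:sharp}
Every non-trivial strongly connected digraph $D$ satisfies
\[
\ghw(D)-1\leq\dtwe(D)\leq2\ghw(D)-1\qquad\text{and}\qquad\dtws(D)\leq2\hw(D)-1.
\]
For every $h\geq1$ there is such a digraph with $\ghw(D)=\hw(D)=h$ and $\dtwe(D)=\dtws(D)=2h-1$.
For every $d\geq2$ there is one with $\dtwe(D)=\dtws(D)=d$ and $\ghw(D)=d+1$.
\end{theorem}

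Fix a generalised hypertree decomposition $(T,\chi,\lambda)$ of $\mathcal C(D)^*$.
By (H1) and (H2), the nodes $t$ for which $\chi(t)$ contains all cycles through a vertex $v$ form a non-empty subtree.
Let $\pi(v)$ be its node closest to the root, and put $V_t=\{v:\pi(v)\in V(T_t)\}$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For every vertex $v$, the set $\lambda(\pi(v))$ meets all cycles through $v$.
\item If $c$ is a child of $t$, then each of $\lambda(t)$ and $\lambda(c)$ separates $V_c$.
\item If $c$ is a child of $t$ and (H4) holds, then $\lambda(t)\cap V_c=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement i) follows from (H3).
A cycle crossing $V_c$ occurs in a set $\chi(\cdot)$ inside $T_c$ and in one outside $T_c$.
By (H2) it lies in $\chi(t)\cap\chi(c)$, which gives ii).
If $v\in\lambda(t)\cap V_c$, then (H4) puts all cycles through $v$ in $\chi(t)$, contrary to the choice of $\pi(v)$.
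\end{proof}

The next construction follows the monotone strategy that underlies a hypertree decomposition, in the sense of Gottlob, Leone and Scarcello \cite{GLS03}.

\begin{lemma}\label{lem:upper}
We have $\dtws(D)\leq2\hw(D)-1$.
\end{lemma}

\begin{proof}
Let $(T,\chi,\lambda)$ be a hypertree decomposition of width $h$.
Call $(R,Z)$ \emph{admissible} if $|Z|\leq h$, the set $R$ is a strong component of $D-Z$, and either $|R|=1$ or some node $t$ satisfies $R\subseteq V_t$ and $Z\cap V_t=\emptyset$.
By induction on $|R|$ we build an arborescence with guards and with non-empty bags that partition $R$, such that
\begin{itemize}
\item the set below each edge is a strong component of $D$ minus the guard of that edge, and
\item every set $\Gamma(\cdot)$ has size at most $2h$, even after $Z$ is added to that of the root.
\end{itemize}
A strong component of $D-S$ is guarded by $S$ and disjoint from $S$.
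So the admissible pair $(V(D),\emptyset)$ yields the lemma.

If $|R|=1$, a single node suffices.
Otherwise choose $t$ deepest with $R\subseteq V_t$; then $Z\cap V_t=\emptyset$.
Let $K$ be a strong component of $D-\lambda(t)$ that meets $R$.
If $|K|\geq2$, every vertex $v\in K$ lies on a cycle avoiding $\lambda(t)$, so $\pi(v)\neq t$.
By Lemma~\ref{lem:basic}\,ii), $K\subseteq V_c$ for a child $c$ of $t$.
In particular $K$ avoids $Z$, and hence $K\subseteq R$.
Moreover, $K\neq R$ by the choice of $t$, and $(K,\lambda(t))$ is admissible by Lemma~\ref{lem:basic}\,iii).
The last three conclusions also hold if $|K|=1$.

These components $K$ therefore partition $R\setminus\lambda(t)$.
As $R$ is strongly connected and none of them equals $R$, the set $R\cap\lambda(t)$ is non-empty.
Make it the bag of a new root, and attach the arborescences of the pairs $(K,\lambda(t))$ by edges with guard $\lambda(t)$.
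The second condition holds at the root because $|Z\cup\lambda(t)|\leq2h$.
\end{proof}

\begin{lemma}\label{lem:examples}
For $n\geq2$ we have $\dtwe(\bi{K_n})\geq n-1$ and $\hw(\bi{K_n})\leq\lceil n/2\rceil$.
For $d\geq2$ there is a strongly connected digraph $D_d$ with $\dtws(D_d)\leq d$ and $\ghw(D_d)\geq d+1$.
\end{lemma}

\begin{proof}
In $\bi{K_n}$, taking complements gives a haven of order $n$.
For a hypertree decomposition, use two nodes, let their sets $\lambda(t)$ split the vertices as evenly as possible, and let $\chi(t)$ consist of all cycles meeting $\lambda(t)$.

To construct $D_d$, start with vertices $v_0,\dots,v_d$.
For each pair $i<j$, add $2d+1$ vertices joined by digons to $v_i$ and $v_j$.
A root with bag $\{v_0,\dots,v_d\}$, and one leaf for each added vertex, guarded by its two neighbours, form a strict decomposition of width $d$.

The lower bound is a hyperbramble argument as in \cite{AGG07}.
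Suppose $(T,\chi,\lambda)$ has width at most $d$.
For each set $S$ of at most $d$ vertices, choose $i(S)$ with $v_{i(S)}\notin S$.
Let $T^S$ be the set of nodes $t$ for which $\chi(t)$ contains a digon through $v_{i(S)}$ that avoids $S$.
By (H1) and (H2), $T^S$ is a subtree.
For any $S$ and $S'$, the vertices $v_{i(S)}$ and $v_{i(S')}$ have a common neighbour outside $S\cup S'$.
Applying (H1) to this neighbour shows that $T^S$ meets $T^{S'}$.
By the Helly property, some node $t$ lies in every $T^S$.
For $S=\lambda(t)$ this contradicts (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The first inequality is proved as in \cite{Wie19}.
Given a relaxed decomposition, put $\lambda(t)=\Gamma(t)$, and put a cycle $C$ in $\chi(t)$ if $t$ belongs to the smallest subtree containing all nodes whose bags meet $C$.
Then (H1) and (H2) are immediate.
A cycle in $\chi(t)$ meets $\beta(t)$ or the guard of an edge at $t$, which gives (H3).

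For the second inequality, take a generalised hypertree decomposition of width $g$.
Subdivide each edge $(t,c)$, and give the two halves the guards $\lambda(t)$ and $\lambda(c)$, in this order.
For each vertex $v$, attach to $\pi(v)$ a leaf with bag $\{v\}$ and guard $\lambda(\pi(v))$.
Leave all other bags empty.
By Lemma~\ref{lem:basic}, this is a relaxed decomposition of width at most $2g-1$.

The third inequality is Lemma~\ref{lem:upper}.
Together with Lemma~\ref{lem:examples}, the three inequalities force the stated values for $\bi{K_{2h}}$ and $D_d$.
\end{proof}

\section{Digraphs of Larger Directed Treewidth}

We now show that Theorem~\ref{thm:one} has no exact counterpart at any other positive width.

\begin{theorem}\label{thm:hard}
Let $k\geq2$, and let $\omega$ be any of $\dtwc$, $\dtw$ and $\dtws$.
\begin{enumerate}
\item Deciding whether $\omega(D)\leq k$ is NP-complete, even for strongly connected $D$.
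\item The class of digraphs with $\omega(D)\leq k$ is not closed under butterfly minors.
\item Some digraph $D$ with $\omega(D)>k$ has no haven of order $k+2$.
\item There are strongly connected digraphs $D$ and $D'$ with $\omega(D)\leq k<\omega(D')$ and $\hw(D')<\ghw(D)$.
\end{enumerate}
\end{theorem}

A \emph{constraint system} $F$ consists of disjoint finite sets $P$ and $Q$ and a set of \emph{constraints} $(p,i,q,j)$ with $p\in P$, $q\in Q$ and $i,j\in\{1,2,3\}$.
We require every element of $P\cup Q$ to occur in a constraint.
The system is \emph{satisfiable} if some $\varphi\colon P\cup Q\to\{1,2,3\}$ has $\varphi(p)\neq i$ or $\varphi(q)\neq j$ for every constraint $(p,i,q,j)$.

Satisfiability is NP-hard, by a reduction from $3$-colourability.
Given a graph $G$, let $P=V(G)$ and let $Q=\{a':a\in V(G)\}$ be a copy.
Use the constraints $(a,i,a',j)$ for all vertices $a$ and all $i\neq j$, and $(a,i,b',i)$ for all edges $ab$ and all $i$.

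For fixed $k\geq2$ we construct a digraph $D(F)$ as follows; see Figure~\ref{fig:link}.
\begin{itemize}
\item Take two vertices $u,v$, and a set $W$ of $2k+3$ vertices, each joined by digons to $u$ and $v$.
\item For $p\in P$, add a set $M_p=\{p_1,p_2,p_3\}$, the digons $p_1p_2$ and $p_2p_3$, and the edges $(p_1,u)$ and $(p_3,v)$.
For $q\in Q$, add $M_q=\{q_1,q_2,q_3\}$ in the same way, but with all edges reversed.
\item For each constraint $(p,i,q,j)$, add a digon on two new vertices $x,y$, called its \emph{link}, and the edges
\[
\begin{array}{ll}
(x,p_2),\ (y,p_2),\ (x,u)&\text{if }i=1,\\
(x,p_1),\ (y,p_3)&\text{if }i=2,\\
(x,p_2),\ (y,p_2),\ (x,v)&\text{if }i=3.
\end{array}
\]
Also add the edges given by the same rule for $q$ and $j$, reversed.
\item Finally, add a set $U$ of $k-2$ vertices, each joined by digons to all other vertices.
\end{itemize}
The digraph $D(F)$ is strongly connected.
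Put $H=U\cup\{u,v\}$, so that $|H|=k$.
When we consider only one set $M_p$ and the edges leaving it or its links, there is a symmetry that exchanges $u$ with $v$, $p_1$ with $p_3$, and $i=1$ with $i=3$.
For $i=2$ it also exchanges $x$ with $y$.

\begin{figure}[ht]
\centering
\slot{-0.6}{0.6}{\draw[->] (x)--(b); \draw[->] (y)--(b); \draw[->] (x) to[out=180,in=200,looseness=1.3] (u);}{$i=1$}\qquad
\slot{-0.6}{0.6}{\draw[->] (x)--(a); \draw[->] (y)--(c);}{$i=2$}\qquad
\slot{0.6}{-0.6}{\draw[->] (x)--(b); \draw[->] (y)--(b); \draw[->] (x) to[out=0,in=-20,looseness=1.3] (v);}{$i=3$}
\caption{The edges leaving the link of a constraint $(p,i,q,j)$, without $U$. Double arrows are digons.}
\label{fig:link}
\end{figure}

The idea is that a decomposition must choose which vertex of $M_p$ to remove first.
This choice is the value of $p$.
A link can be handled together with $M_p$ unless the chosen vertex is $p_i$.

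\begin{lemma}\label{lem:yes}
If $F$ is satisfiable, then $\dtws(D(F))\leq k$.
\end{lemma}

\begin{proof}
Let $\varphi$ satisfy $F$.
The root has bag $H$, and every other bag is a single vertex.
We write $a[b,c]$ for a node with bag $\{a\}$ whose incoming edge has guard $U\cup\{b,c\}$.
For each $w\in W$, the root has a child $w[u,v]$.

Assign the link of $(p,i,q,j)$ to $p$ if $\varphi(p)\neq i$, and to $q$ otherwise.
For each $p\in P$, we attach to the root one subtree that holds $M_p$ and the links assigned to $p$.
By symmetry, assume $\varphi(p)\in\{1,2\}$.
\begin{itemize}
\item If $\varphi(p)=1$, attach the path $p_1[u,v]$, $p_2[p_1,v]$, $p_3[p_2,v]$.
\item If $\varphi(p)=2$, attach $p_2[u,v]$ with children $p_1[u,p_2]$ and $p_3[p_2,v]$.
\end{itemize}
Each link assigned to $p$ contributes a path of two nodes.
\begin{itemize}
\item If $i=1$, and hence $\varphi(p)=2$, attach $x[u,p_2]$, $y[p_2,x]$ to the node of $p_2$.
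\item If $i=2$, and hence $\varphi(p)=1$, attach $y[p_1,v]$, $x[p_1,y]$ to the node of $p_1$.
\item If $i=3$, attach $x[p_2,v]$, $y[p_2,x]$ to the node of $p_2$.
\end{itemize}
The guards leaving a node $a[b,c]$ are contained in $U\cup\{a,b,c\}$, so the width is at most $k$.
Each guard is disjoint from the set $X_t$ below it.
Except at the nodes $y[p_1,v]$, it also contains every out-neighbour of $X_t$ outside $X_t$, and so guards $X_t$.
At a node $y[p_1,v]$ we have $X_t=\{x,y\}$.
A walk that leaves this set and avoids $U\cup\{p_1,v\}$ enters $\{p_2,p_3\}$ and stays there, so it cannot return.

The subtrees for $q\in Q$ are built in the same way, with in-neighbours in place of out-neighbours.
\end{proof}

\begin{lemma}\label{lem:link}
Let $L$ be the link of $(p,i,q,j)$, let $z\in L$, and let $\{h,h'\}=\{u,v\}$.
Let $m$ be a vertex outside $H\cup\{z\}$ with
\[
m\notin(M_p\setminus\{p_i\})\cup(M_q\setminus\{q_j\}).
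\]
Then $z$ and $h'$ lie in the same strong component of $D(F)-(U\cup\{h,m\})$.
\end{lemma}

\begin{proof}
We find a path from $z$ to $h'$ inside $L\cup M_p\cup\{h'\}$ that avoids $m$.
The same argument for $q$ gives a path back.

Let $i=1$; the case $i=3$ is symmetric.
If $h'=v$, take $(z,p_2,p_3,v)$.
If $h'=u$ and $m\neq p_1$, take $(z,p_2,p_1,u)$.
If $h'=u$ and $m=p_1$, take $(x,u)$ or $(y,x,u)$.

Let $i=2$, and assume by symmetry that $h'=u$.
If $z=x$, take $(x,p_1,u)$.
If $z=y$, at least one of $(y,x,p_1,u)$ and $(y,p_3,p_2,p_1,u)$ avoids $m$.
\end{proof}

\begin{lemma}\label{lem:no}
Let $F'$ be the disjoint union of $k+2$ copies of $F$.
If $\dtwc(D(F'))\leq k$, then $F$ is satisfiable.
\end{lemma}

\begin{proof}
Put $D=D(F')$, and take a closed decomposition $(T,\beta,\gamma)$ of width at most $k$ whose guards have size at most $k$.
Root it at a node $r$ such that each component of $T-r$ holds at most half of $W$, that is, at most $k+1$ vertices of $W$.
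Then
\begin{equation}\label{eq:W}
W\not\subseteq X_t\cup\gamma(s,t)\qquad\text{for every edge }(s,t)\text{ of }T.
\end{equation}
It follows that $H\subseteq\Gamma(r)$.
Otherwise some $h\in H\setminus\Gamma(r)$ lies in $X_c$ for a child $c$ of $r$, and by \eqref{eq:W} some digon between $h$ and $W$ crosses $X_c$ and avoids $\gamma(r,c)$.

For a link $L$, let $t_L$ be the deepest node $t$ such that $L\subseteq X_t$ and either $t=r$ or the edge entering $t$ has guard $H$.

\medskip\noindent
\textbf{Claim}: If $L$ is the link of $(p,i,q,j)$, then $\Gamma(t_L)=H\cup\{m_L\}$ for a vertex $m_L\in(M_p\setminus\{p_i\})\cup(M_q\setminus\{q_j\})$.

\medskip
Write $t=t_L$.
We have $H\subseteq\Gamma(t)$, so $|\Gamma(t)\setminus H|\leq1$.
Let $m$ be the vertex of $\Gamma(t)\setminus H$, or any vertex of $W$ if this set is empty.
Choose $z\in L\setminus\Gamma(t)$.
Then $z\in X_c$ for a child $c$ of $t$.
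Put $S=\gamma(t,c)\subseteq\Gamma(t)$.
If $S=H$, the digon $L$ avoids $S$ and so lies in $X_c$, contrary to the choice of $t$.
As $|S|\leq k$, we conclude that $H\not\subseteq S$.

By \eqref{eq:W} there is $w\in W\setminus(X_c\cup S)$.
The vertices $z$ and $w$ lie in different strong components of $D-S$.
This forces $U\subseteq S$.
Hence we can write $\{h,h'\}=\{u,v\}$ with $h'\notin S$, and then $S\subseteq U\cup\{h,m\}$.
The digon $h'w$ avoids $S$, so $z$ and $h'$ also lie in different strong components of $D-S$.
Lemma~\ref{lem:link} now gives $m\in(M_p\setminus\{p_i\})\cup(M_q\setminus\{q_j\})$.
In particular $m\notin W$, and the claim follows.

Call a node \emph{exceptional} if it is $r$ or its bag meets $H$.
There are at most $k+1$ exceptional nodes.
The vertex $m_L$ belongs to the same copy of $F$ as $L$, so links from different copies have different nodes $t_L$.
Hence there is a copy in which no $t_L$ is exceptional.
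We consider only this copy.
For each of its links, the edge entering $t_L$ has guard $H$, and $\beta(t_L)=\{m_L\}$ because bags are non-empty.

Suppose $m_L$ and $m_{L'}$ lie in the same set $M_a$, where $a\in P\cup Q$.
Since $M_a$ is strongly connected in $D-H$, it is contained in both $X_{t_L}$ and $X_{t_{L'}}$.
So each of $t_L$ and $t_{L'}$ lies in the subtree rooted at the other.
Thus $t_L=t_{L'}$ and $m_L=m_{L'}$.

We may therefore define $\varphi(a)=\ell$ if $a_\ell=m_L$ for some link $L$, and choose $\varphi(a)$ arbitrarily if there is no such $\ell$.
By the claim, $\varphi$ satisfies every constraint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A decomposition with non-empty bags has at most $|V(D)|$ nodes and can be checked in polynomial time, so the problem in i) is in NP.
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a system $F$ is satisfiable if and only if $\omega(D(F'))\leq k$.
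This proves i).

For ii), take an unsatisfiable system $F$ and put $D=D(F')$, so that $\omega(D)>k$.
For each link with $i=1$, add a new vertex $g$, and replace the edges $(x,p_2)$ and $(y,p_2)$ by $(x,g)$, $(y,g)$ and $(g,p_2)$.
Call the result $D^+$.
Each new vertex has out-degree one, so $D$ is a butterfly minor of $D^+$.

We decompose $D^+$ as in Lemma~\ref{lem:yes}, with $\varphi$ constantly $1$, assigning every link with $i\neq1$ to its element $p$.
For each link with $i=1$, attach the path $g[u,v]$, $x[u,g]$, $y[g,x]$ to the root.
The first of these guards is valid because a walk that leaves $\{g,x,y\}$ and avoids $H$ enters $M_p$ and stays there.
The other two contain all out-neighbours outside the respective sets.
Hence $\dtws(D^+)\leq k$, which proves ii).

Theorem~\ref{thm:closed} gives $\dtwe(D)\leq\dtwe(D^+)\leq k$, so iii) follows from Lemma~\ref{lem:haven}.
For iv), take $D_k$ and $\bi{K_{k+2}}$ from Lemma~\ref{lem:examples}, and note that $\lceil(k+2)/2\rceil<k+1$.
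\end{proof}

\section{The Minor-Closed Variant}

The last step of Lemma~\ref{lem:no} fails if bags may be empty.
At width two this changes the complexity of the problem.

\begin{theorem}\label{thm:poly}
One can decide in polynomial time whether a digraph $D$ satisfies $\dtwe(D)\leq2$.
For every fixed $k\geq2$, one can decide in polynomial time whether a strongly $k$-connected digraph $D$ satisfies $\dtwe(D)\leq k$.
\end{theorem}

We use dynamic programming in the style of \cite{ACP87}.
The difficulty is that the set below an edge can be a union of many strong components, so there are exponentially many sets to consider.
We show that polynomially many suffice.

For $z\notin Z$, let $K_z(Z)$ be the strong component of $D-Z$ that contains $z$.
Case~1 in the next proof is a simple instance of the anti-isolation principle used in \cite{PW18}.

\begin{lemma}\label{lem:union}
For every $k\geq2$ there is a constant $c_k$ with the following property.
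Let $D$ be strongly $k$-connected, let $z\in V(D)$, and let $\mathcal Z$ be a family of subsets of $V(D)\setminus\{z\}$ of size at most $k$.
Then $\bigcup_{Z\in\mathcal Z}K_z(Z)$ is already the union of at most $c_k$ of these components.
\end{lemma}

\begin{proof}
Take a minimal subfamily $Z_1,\dots,Z_N$ with the same union.
For each $i$, choose a vertex $x_i\in K_z(Z_i)$ that lies in no other $K_z(Z_j)$.
Let $A_i$ be the set of vertices reachable from $z$ in $D-Z_i$, and let $B_i$ be the set of vertices that reach $z$ in $D-Z_i$.
For $j\neq i$, the vertex $x_j$ lies in at most one of $Z_i$, $A_i$ and $B_i$, which gives four possible states for the ordered pair $(i,j)$.

Suppose $N$ is sufficiently large in terms of $k$.
By Ramsey's theorem we can pass to $k+2$ indices, renamed $1,\dots,k+2$, on which the state of $(i,j)$ depends only on whether $i<j$.
Since $|Z_1|,|Z_{k+2}|\leq k$, no $x_j$ then lies in any $Z_i$.
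Up to reversing all edges or the order of the indices, one of the two cases below applies.

In both we use the following consequence of Menger's theorem.
If $x\notin Z_i\cup A_i$, there are $k$ internally disjoint paths from $z$ to $x$.
For any such $k$ paths, $Z_i$ consists of exactly one inner vertex from each.
On each path, the vertices before this one belong to $A_i$, and those after it do not.
The analogous statement holds for $B_i$ and paths from $x$ to $z$.

\medskip\noindent
\textbf{Case 1}: $x_j\notin A_i$ for all $i\neq j$.

Fix $k$ internally disjoint paths from $z$ to $x_{k+2}$.
For $j\leq k+1$, take a path from $z$ to $x_j$ in $D-Z_j$, and let $y$ be its last vertex on one of the fixed paths, say on $P$.
As $y\in A_j$, it precedes the vertex of $Z_j$ on $P$.
Let $i\leq k+1$ with $i\neq j$.
If $y$ also preceded the vertex of $Z_i$ on $P$, we could follow $P$ to $y$ and continue to $x_j$ without meeting $Z_i$, contrary to $x_j\notin A_i$.
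So on $P$, the vertex of $Z_j$ comes strictly later than the vertices of all other $Z_i$ with $i\leq k+1$.
Different indices $j$ therefore require different paths, but there are $k+1$ indices and $k$ paths.

\medskip\noindent
\textbf{Case 2}: $x_j\in B_i\setminus A_i$ and $x_i\in A_j\setminus B_j$ for all $i<j$.

Fix $k$ internally disjoint paths from $z$ to $x_4$, and $k$ internally disjoint paths from $x_1$ to $z$.
Each of these paths contains exactly one vertex of $Z_2$ and one of $Z_3$.
Let $Y$ be the symmetric difference of $Z_2$ and $Z_3$.
For $\{a,b\}=\{2,3\}$, call $y\in Z_a\setminus Z_b$ \emph{reached} if $y\in A_b$, and \emph{returning} if $y\in B_b$.

The paths to $x_4$ group $Y$ into pairs, and in each pair exactly the earlier vertex is reached.
So exactly half of $Y$ is reached.
Likewise, the paths from $x_1$ show that exactly half of $Y$ is returning.
A closed walk through $z$ and $x_3$ in $D-Z_3$ must meet $Z_2$, so some vertex of $Y$ has both properties.
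Consequently, some $y\in Z_a\setminus Z_b$ has neither.

This vertex comes after the vertex of $Z_b$ on its path to $x_4$, and before the vertex of $Z_b$ on its path from $x_1$.
Thus $D-Z_b$ contains a walk from $x_1$ through $y$ to $x_4$.
Since $x_4\in B_b$, we obtain $x_1\in B_b$, a contradiction.
\end{proof}

Fix $k\geq2$ and a strongly $k$-connected digraph $D$.
A \emph{block} is a pair $(X,Z)$ such that $X\neq\emptyset$, $|Z|\leq k$, and $Z$ separates $X$.
A \emph{solution} for it is a triple $(T,\beta,\gamma)$ in which
\begin{itemize}
\item the bags, which may be empty, are pairwise disjoint and have union $X$,
\item each guard $\gamma(s,t)$ has size at most $k$ and separates $X_t$ in $D$, and
\item every $\Gamma(t)$ has size at most $k+1$, even after $Z$ is added to that of the root.
\end{itemize}
Thus $\dtwe(D)\leq k$ if and only if $(V(D),\emptyset)$ is solvable.
A solvable block $(X,Z)$ is \emph{prime} if $X$ has no partition into two sets $X',X''$ for which $(X',Z)$ and $(X'',Z)$ are solvable blocks.
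Every solvable block can be partitioned into prime blocks with the same $Z$.

Call a block $(X,Z)$ a \emph{candidate} if one of the following holds.
\begin{enumerate}
\item $X$ is a strong component of $D-Z$.
\item $X\cap Z\neq\emptyset$, and $X\setminus Z$ is the union of those strong components of $D-Z$ that meet $J$, where $J$ is a union of at most $kc_k$ sets $K_z(Z')$ with $|Z'|\leq k$.
\end{enumerate}
For fixed $k$, all candidates can be listed in polynomial time.

\begin{lemma}\label{lem:prime}
Every prime block is a candidate.
\end{lemma}

\begin{proof}
Let $(T,\beta,\gamma)$ be a solution for a prime block $(X,Z)$.
If $X\cap Z=\emptyset$, let $Y$ be any strong component of $D-Z$ inside $X$.
Otherwise, let $J$ be the union of the sets $K_z(\gamma(s,t))$ over all edges $(s,t)$ of $T$ and all $z\in(Z\cap X_t)\setminus\gamma(s,t)$.
Let $Y$ consist of $X\cap Z$ and all strong components of $D-Z$ that meet $J$.
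Each $K_z(\gamma(s,t))$ above lies in $X_t$, so $J\subseteq Y\subseteq X$.
In both cases $(Y,Z)$ is a candidate; in the second case, apply Lemma~\ref{lem:union} to each $z\in Z$.
It remains to show that $Y=X$.

Consider a cycle $C$ that avoids $\gamma(s,t)$ and meets $X_t$.
Then $C\subseteq X_t$.
If $C$ meets $Z$, we are in the second case and $C\subseteq J\subseteq Y$.
Otherwise $C$ lies in one strong component of $D-Z$, so it is contained in $Y$ or disjoint from $Y$.
Hence $\gamma(s,t)$ separates both $X_t\cap Y$ and $X_t\setminus Y$.
Also, $Z$ separates both $Y$ and $X\setminus Y$.
If $Y\neq X$, restricting the bags therefore gives solutions for $(Y,Z)$ and $(X\setminus Y,Z)$, contrary to primality.
\end{proof}

\begin{lemma}\label{lem:dp}
Whether $(V(D),\emptyset)$ is solvable can be decided in polynomial time.
\end{lemma}

\begin{proof}
Start with $\mathcal S=\emptyset$, and keep adding candidates $(X,Z)$ that satisfy the following condition.
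\begin{itemize}
\item[$(\ast)$] There are a set $\Gamma\supseteq Z$ of size at most $k+1$ and blocks $(Y_1,Z_1),\dots,(Y_\ell,Z_\ell)\in\mathcal S$, $\ell\geq0$, such that all $Z_i\subseteq\Gamma$ and the $Y_i$ are pairwise disjoint subsets of $X$ that cover $X\setminus\Gamma$.
\end{itemize}
Every added block is solvable: attach solutions for the $(Y_i,Z_i)$, with guards $Z_i$, to a root with bag $X\setminus\bigcup_iY_i$.

Conversely, every prime block $(X,Z)$ is eventually added.
We use induction on $|X|$ and then on the least height of a solution.
Let $r$ be the root of a solution of least height, and put $\Gamma=\Gamma(r)\cup Z$.
For each child $c$ of $r$ with $X_c\neq\emptyset$, partition the solvable block $(X_c,\gamma(r,c))$ into prime blocks.
Each part either has fewer vertices than $X$, or equals $(X,\gamma(r,c))$ and has a solution of smaller height.
So all parts are added, and they witness $(\ast)$.
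By Lemma~\ref{lem:prime}, $(X,Z)$ is added as well.
As $D$ is strongly connected, $(V(D),\emptyset)$ is prime whenever it is solvable.
Hence it is solvable if and only if it ends up in $\mathcal S$.

It remains to test $(\ast)$.
At most $k+1$ of the sets $Y_i$ meet $\Gamma$.
Any other $Y_i$ is disjoint from $Z_i$, so it is a strong component of $D-Z_i$, and hence of $D-\Gamma$.
We therefore try all choices of $\Gamma$ and of the blocks meeting $\Gamma$.
For each choice we check that the rest of $X\setminus\Gamma$ is a union of strong components $Y$ of $D-\Gamma$, each of which has $(Y,Z')\in\mathcal S$ for some $Z'\subseteq\Gamma$.
\end{proof}

For $k=2$ we remove the connectivity assumption with the contractions used in \cite{Wie19}.
A \emph{non-trivial tight separation} of a strongly connected digraph $D$ is a pair $(A,B)$ with $A\cup B=V(D)$, $A\cap B=\{v\}$ and $|A|,|B|\geq2$, such that no edge goes from $B\setminus A$ to $A\setminus B$.
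Let $D_A$ arise by identifying $B$ into $v$, and $D_B$ by identifying $A$ into $v$, deleting loops and parallel edges.
Both are strongly connected butterfly minors of $D$ \cite{Wie19}.

\begin{lemma}\label{lem:tight}
We have $\dtwe(D)=\max\{\dtwe(D_A),\dtwe(D_B)\}$.
\end{lemma}

\begin{proof}
One inequality is Theorem~\ref{thm:closed}.
For the other, take optimal relaxed decompositions of $D_A$ and $D_B$, and root each at the node holding $v$.
Remove $v$ from the root bag of the second, and make that root a child of the first root, with guard $\{v\}$.
No set $\Gamma(t)$ grows.

Every cycle $C$ of $D$ that meets both $A\setminus B$ and $B\setminus A$ contains $v$.
So the new guard separates $B\setminus A$.
Now suppose $C$ crosses the set $X_t\subseteq A\setminus B$ below an edge of the first tree.
Then $C\cap A$ is the vertex set of a cycle of $D_A$.
This cycle still crosses $X_t$, because it contains $v$ if $C\not\subseteq A$.
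Hence it meets the guard, and so does $C$.
The same argument applies to the second tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The second statement is Lemma~\ref{lem:dp}.
For the first, we may treat the strong components of $D$ separately, since their decompositions can be joined by edges with empty guards.
If a strongly connected digraph is not strongly $2$-connected, we can find a non-trivial tight separation in polynomial time and apply Lemma~\ref{lem:tight}.
Since $(|A|-1)+(|B|-1)=|V(D)|-1$, repeating this produces at most $|V(D)|$ strongly $2$-connected digraphs.
We apply Lemma~\ref{lem:dp} to each of them.
\end{proof}

\section{Concluding Remarks}

For the definitions in \cite{JRST01} and \cite{Wie19}, no width $k\geq2$ has a characterisation by forbidden butterfly minors, and none can be recognised in polynomial time unless $\mathrm P=\mathrm{NP}$.
The connection to hypertree-width does persist, with the optimal bound $2\hw(D)-1$.
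We leave the following questions open.
\begin{itemize}
\item Can $\dtwe(D)\leq k$ be decided in polynomial time on all digraphs, for every fixed $k\geq3$?
Our proof needs strong $k$-connectivity in Lemma~\ref{lem:union}.
\item What are the minimal forbidden butterfly minors for $\dtwe(D)\leq2$?
By Theorem~\ref{thm:poly}, the class they define is recognisable in polynomial time, but the exponent of our algorithm is a large Ramsey-type constant.
\item Does $\dtw(D)\leq2\ghw(D)-1$ hold?
Theorem~\ref{thm:sharp} gives this for $\dtwe$.
For $\dtw$, the best factor lies between $2$ and $3$.
\end{itemize}

\end{document}
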